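\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\mg}{\overline{G}}
\newcommand{\mgp}{\overline{G^+}}
\newcommand{\mgo}{\overline{G_0}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\bt}{\mathbf t}

\begin{document}

\title{Multiplicity one for metaplectic covers of $GSp_{2n}(F)$ of arbitrary degree over p-adic fields}
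\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a p-adic field containing the $m$-th roots of unity, let $\mg$ be an $m$-fold metaplectic cover of $GSp_{2n}(F)$ and let $\mgp$ be the subgroup of elements with square similitude factor. For $m=2$ and odd $n$, Szpruch proved that the genuine irreducible representations of $\mg$ restrict to $\mgp$ without multiplicity, and he described them in terms of the cover of $Sp_{2n}(F)$. We prove multiplicity one, and obtain such a description, for all odd $m$, all $n$ and all $F$, including the fields whose residual characteristic divides $m$. In particular, for odd $n$ multiplicity one holds in every degree. We also find the exact range of pairs $(m,n)$: the untwisted cover has multiplicity one over every $F$ if and only if $m$ is odd or $m/\gcd(m,n)$ is even. The method of Gelfand and Kazhdan does not apply to genuine distributions when $m>2$. The main point is that for odd $m$ it still yields a congruence modulo 2.
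\end{abstract}

\section{Introduction}

This paper concerns the relation between the genuine representations of a metaplectic cover of $GSp_{2n}(F)$, of any degree, and those of the cover of $Sp_{2n}(F)$ which it contains. Our starting point is Theorem A of Szpruch's paper \cite{Sz}, which settles the case of the double cover with $n$ odd. It was preceded by the work of Gelbart and Piatetski-Shapiro \cite{GP} for $n=1$ and by the work of Adams \cite{A} on covers of $GL_n$ and $SL_n$; see also Patel and Prasad \cite{PP}. Covers of higher degree were studied by Gao, Shahidi and Szpruch in \cite{GSS}. The irreducibility results of these papers rest on the fact that conjugate representations have different central characters. In odd degree this mechanism is absent. For the linear group, multiplicity one is a theorem of Adler and Prasad \cite{AP}, proved by the method of Gelfand and Kazhdan.

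We fix some notation. Let $F$ be a finite extension of $\mathbb Q_p$ containing the group $\mu_m$ of all $m$-th roots of unity, and let $(\cdot,\cdot)$ be its $m$-th order Hilbert symbol. Let $n\geq1$, let $G=GSp_{2n}(F)$, let $\lambda$ be the similitude character, and put $G_0=\ker\lambda$ and $G^+=\lambda^{-1}(F^{*2})$. Let $\mgo$ be Matsumoto's $m$-fold cover of $G_0$. Conjugation by $i(a)=\operatorname{diag}(I_n,aI_n)$ lifts to an automorphism $\alpha_a$ of $\mgo$. The semi-direct product $\mgo\rtimes F^*$ is a cover of $G$, which we call untwisted. For $j\in\Z$ let $\mg$ be the cover obtained by multiplying its cocycle by $(\lambda(g),\lambda(g'))^j$. The group studied in \cite{Sz} is the one with $m=2$ and $j=0$. Put
$$r=n-4j,\qquad \ell=\frac{m}{\gcd(m,r)}.$$
A bar denotes a preimage in $\mg$, and $\Irr$ denotes the set of classes of genuine smooth irreducible representations. For $\pi\in\Irr(\mgo)$ put $\pi^a=\pi\circ\alpha_a$ and $X_\pi=\{a\in F^*\mid\pi^a\simeq\pi\}$. We say that $\mg$ \emph{has multiplicity one} if every element of $\Irr(\mg)$ restricts to $\mgp$ as a sum of pairwise non-isomorphic irreducible representations.

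\medskip\noindent
{\bf Theorem A.} {\it Assume that $m$ is odd or that $\ell$ is even. (If $n$ is odd this holds for all $m$ and $j$.) Then $\mg$ has multiplicity one. More precisely, let $\Pi\in\Irr(\mg)$, let $\tau\in\Irr(\mgp)$ occur in $\Pi$ and let $\pi\in\Irr(\mgo)$ occur in $\tau$.\\
1. If $\ell$ is even then $\Pi\simeq\Ind_{\mgp}^{\mg}\tau$, and $\Pi|_{\mgp}$ has $[F^*:F^{*2}]$ summands.\\
2. If $m$ is odd then $\Pi|_{\mgp}$ has $[F^*:X_\pi]$ summands, and $\tau$ extends to $\ov{\lambda^{-1}(X_\pi)}$. Induction is a bijection from the $[X_\pi:F^{*2}]$ extensions of $\tau$ to the elements of $\Irr(\mg)$ which contain $\tau$. Moreover,
$$\Pi|_{\mgo}\simeq[F^*:F^{*\ell}]^{1/2}\cdot\bigoplus_{a\in F^*/X_\pi}\pi^a .$$}

For $m=2$, part 1 is Theorem A of \cite{Sz}. For general $m$ it is an instance of the central character criterion of \cite[Theorem 1.1]{GSS}, and we include it only to complete the picture. For $m=1$, part 2 is the theorem of Adler and Prasad. The new assertion is part 2 for $m>1$. It requires no assumption on $p$.

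Part 2 follows from the computation of Mackey's obstruction. For $a\in X_\pi$ let $I_a$ be an isomorphism from $\pi$ to $\pi^a$, and define the scalar $B_\pi(a,b)$ by $I_aI_b=B_\pi(a,b)I_bI_a$.

\medskip\noindent
{\bf Theorem B.} {\it Assume that $m$ is odd. For all $\pi\in\Irr(\mgo)$ and all $a,b\in X_\pi$,
$$B_\pi(a,b)=(a,b)^{n(m+1)/2}.$$}

Our next result goes in the opposite direction.

\medskip\noindent
{\bf Theorem C.} {\it Assume that $\ell$ is odd.\\
1. There is $\tau\in\Irr(\mgp)$ such that $\Ind_{\mgp}^{\mg}\tau$ is reducible.\\
2. Assume also that $m$ is even. Let $2^e$ be the largest power of $2$ dividing $m$, so that $2^e$ divides $r$. If $r/2^e$ is odd then $\mg$ does not have multiplicity one. The same is true if $r/2^e$ is even, provided that $n\geq2^e$ and that $p\nmid m$ or $m=2$.}

\medskip
For $j=0$ the condition $n\geq 2^e$ is automatic. Hence Theorems A and C give the exact range of pairs $(m,n)$.

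\medskip\noindent
{\bf Theorem D.} {\it For the untwisted $m$-fold cover of $GSp_{2n}$ the following are equivalent.\\
1. It has multiplicity one over every p-adic field containing $\mu_m$.\\
2. It has multiplicity one over some such field with $p\nmid m$.\\
3. Either $m$ is odd or $m/\gcd(m,n)$ is even.}

\medskip
For an individual field and cover, one family is left undecided here: $m>2$ is even, $2^{e+1}$ divides $r$, and either $p\mid m$ or $n<2^e$.

We now describe the proof of Theorem B. The argument of \cite{AP} uses an anti-involution of $G$ which preserves every $G_0$-conjugacy class. Its lift to $\mgo$ inverts $\mu_m$, so for $m>2$ it fixes no non-zero genuine distribution; compare \cite{BPJV} and \cite{ABPTV}. However, a cover of odd degree splits uniquely over pro-2 subgroups, and by Brauer's theory these subgroups detect whether a class function is a character with 2-integral coefficients. We combine this with Harish-Chandra's descent to the centralizer of an element of pro-odd order, and we apply the anti-involution only to the symplectic factor of the centralizer. The outcome is that a non-trivial obstruction forces certain multiplicities of $K$-types to be even. For a supercuspidal representation, the resolution of Schneider and Stuhler \cite{SS} expresses the number 1 as an alternating sum of such multiplicities. This is a contradiction.

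The paper is arranged as follows. Section \ref{prel} contains notation and two lemmas on profinite groups. In Section \ref{struct} we construct the partial anti-involution. In Section \ref{rel} we carry out the Clifford theory and reduce Theorem B to supercuspidal representations. Theorems A and B are proved in Section \ref{mult}, and Theorem C in Section \ref{counter}.

\section{Preliminaries}\label{prel}

\subsection{General notations}

All representations are smooth and complex. We fix an embedding $\mu_m\subset\C^*$; a representation is genuine if $\mu_m$ acts through it. Compact induction is denoted by $\ind$, and fiber products over a group $A$ by $\times_A$.

An element of a p-adic Lie group is compact if it lies in a compact subgroup. Every compact subgroup lies in a compact open one. An element $g$ of a profinite group is uniquely a product $g=g_{\odd}\,g_2$ of commuting elements which topologically generate a pro-odd group and a pro-2 group. Both factors are limits of powers of $g$ and depend continuously on $g$. We call $g$ pro-odd if $g_2=1$.

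The Hilbert symbol is a non-degenerate skew-symmetric pairing on $F^*/F^{*m}$, and $(a,a)=(a,-1)$. If $d\mid m$ then $(\cdot,\cdot)^d$ is the Hilbert symbol of order $m/d$.

\subsection{The metaplectic groups}

Let $W=F^{2n}$ be the symplectic space and let $T$ be the diagonal torus of $G_0$. Let $h_k(x)\in\ov T$ be Steinberg's element attached to the $k$-th positive long root. We normalize the cover of \cite{Ma} so that $h_k(x)h_k(y)=(x,y)h_k(xy)$. The reflection in this root sends $h_k(x)$ to $h_k(x^{-1})$.

Symplectic groups are perfect. Hence lifts of automorphisms which fix $\mu_m$ are unique, the preimage of the center of $G$ commutes with $\mgo$, and $\ov{Sp(V)}$ commutes with $\ov{Sp(V^\perp)}$ for every non-degenerate $V\subset W$. In particular, the blocks of a standard Levi subgroup of $\mgo$ commute. Its genuine irreducible representations are the tensor products of genuine irreducible representations of the blocks $\ov{GL_k(F)}$ and $\ov{Sp_{2n_0}(F)}$.

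Put $h(x)=h_1(x)\cdots h_n(x)$. By the uniqueness of lifts,
\begin{equation}\label{inner}
\alpha_{c^2}=\Ad\,h(c)^{-1}\qquad(c\in F^*).
\end{equation}
The action of $i(a)$ on the root subgroups gives $\alpha_a(h_k(x))=h_k(x/a)h_k(1/a)^{-1}=(x,a)h_k(x)$. Since $i(a)$ centralizes the Siegel Levi subgroup $GL_n(F)$, it follows that
\begin{equation}\label{twist}
\alpha_a(g)=(\det g,a)\,g\qquad\bigl(g\in\ov{GL_n(F)}\bigr).
\end{equation}

\subsection{2-integral class functions}

Let $\Lambda$ be the integral closure of $\Z_{(2)}$ in $\C$. Then $2\Lambda\cap\Z=2\Z$. For a profinite group $K$ let $R(K)$ be the $\Lambda$-span of its irreducible characters. A \emph{test pair} in $K$ is a pair $(x,P)$, where $x$ is pro-odd and $P$ is a closed pro-2 subgroup which centralizes $x$. The following is a form of Brauer's characterization of characters.

\begin{lem}\label{brauer}
A locally constant class function $f$ on $K$ lies in $R(K)$ if and only if, for every test pair $(x,P)$, the function $s\mapsto f(xs)$ lies in $R(P)$.
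\end{lem}

\begin{proof}
Necessity is seen by decomposing a representation into eigenspaces of $x$. For sufficiency, suppose first that $K$ is finite. By \cite[\S10.2]{Se}, some odd integer is an integral combination of characters induced from the subgroups $\langle x\rangle\times P$. Hence $f\in R(K)$ as soon as its restrictions lie in $R(\langle x\rangle\times P)$. Since $x$ has odd order, $R(\langle x\rangle)$ consists of all $\Lambda$-valued functions. This proves the finite case.

In general let $f$ factor through $K/U_0$, and suppose that $f\notin R(K)$. For each open normal $U\subset U_0$, the test pairs in $K/U$ which violate the condition form a non-empty finite set. These sets form an inverse system. A point of its limit is a test pair in $K$ which violates the condition.
\end{proof}

\begin{lem}\label{transp}
Let $A\simeq(\Z/2)^2$. Let $P_0$, $P_0^*$ and $P'$ be profinite groups with continuous homomorphisms to $A$ having the same image, and let $\iota:P_0^*\to P_0$ be an anti-isomorphism over $A$. Assume that either this image is not $A$, or $P'=P_1\times_A\cdots\times_AP_t$, where each $P_k$ has a central element with non-trivial image in $A$. If $\varphi\in R(P_0\times_AP')$ then $(s_0,s')\mapsto\varphi(\iota s_0,s')$ lies in $R(P_0^*\times_AP')$.
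\end{lem}

\begin{proof}
Let $N$ be the kernel of $P'\to A$. We claim that every irreducible representation $\kappa$ of $N$ extends to its stabilizer in $P'$. This is clear if the image of the stabilizer in $A$ is cyclic. Otherwise $\kappa=\bigotimes\kappa_k$, where $\kappa_k$ is a $P_k$-invariant representation of the kernel $N_k$ of $P_k\to A$. Let $z_k$ be the given central element. Extend $\kappa_k$ to $N_k\langle z_k\rangle$ by letting $z_k$ act as a scalar. This extension is still $P_k$-invariant and the remaining index is 2. So $\kappa_k$ extends to $P_k$, and the claim follows.

We may take $\varphi$ to be an irreducible character. By the claim and Clifford theory, there are a subgroup $A'\subset A$ and characters $\varphi_0$, $\varphi'$ of its preimages in $P_0$, $P'$ such that $\varphi$ is induced from $\varphi_0\otimes\varphi'$. Thus $\varphi$ equals $\sum_c\varphi_0^c\otimes\varphi'^{\,c}$ over $A'$ and vanishes elsewhere; here $c$ runs over the common image modulo $A'$. The function $\varphi_0\circ\iota$ is a character, and $\varphi_0^c\circ\iota=(\varphi_0\circ\iota)^{c^{-1}}=(\varphi_0\circ\iota)^c$. So the new function is the character induced from $(\varphi_0\circ\iota)\otimes\varphi'$.
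\end{proof}

\section{Some structural facts about covers of odd degree}\label{struct}

In this section $m$ is odd, and $a,b\in F^{*m}$ are independent modulo squares. We identify $A=\{1,a,b,ab\}$ with its image in $F^*/F^{*2}$.

\subsection{An extension of $\mgo$ of finite index}

Let $F^{alg}$ be an algebraic closure of $F$. For a symplectic space $V$ over $F$ define
$$\Gamma(V)=\{(y,c)\in Sp(V\otimes F^{alg})\times A\mid\sqrt c\,y\in GSp(V)\}.$$
This is a p-adic Lie group, an extension of $A$ by $Sp(V)$. We omit $c$ from the notation. Fix an involution $\delta\in GSp(V)$ of similitude factor $-1$ and put $y^\dagger=\delta y^{-1}\delta$. This is an anti-involution of $\Gamma(V)$ over $A$. For $V=0$ we have $\Gamma(V)=A$, and $\dagger$ is the identity.

By a theorem of Vinroot, see \cite[Theorem A]{RV}, every $g\in GSp(V)$ is a product $t_1t_2$ with $t_1^2=1$, $\lambda(t_1)=-1$ and $t_2^2=\lambda(g)$. Then $t_1gt_1^{-1}=\lambda(g)g^{-1}$. Hence every $y\in\Gamma(V)$ is conjugate to $y^\dagger$ under $Sp(V)$. The criterion of Gelfand and Kazhdan, \cite[Theorems 6.13 and 6.15]{BZ}, now gives the fact which underlies \cite{AP}:

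\medskip\noindent
(GK) \emph{An $Sp(V)$-invariant distribution on an invariant open subset of $\Gamma(V)$ is invariant under $\dagger$.}
\medskip

Put $\Gamma=\Gamma(W)$. Form $\mgo\rtimes\Z^2$, where the generators $u_a,u_b$ of $\Z^2$ act by $\alpha_a,\alpha_b$. Since $a$ and $b$ are $m$-th powers, \eqref{inner} and \eqref{twist} show that $h(a)u_a^2$ and $h(b)u_b^2$ are central. Let $\ov\Gamma$ be the quotient by the group they generate. The map $u_c\mapsto i(c)/\sqrt c$ makes $\ov\Gamma$ a central extension of $\Gamma$ by $\mu_m$, which restricts to $\mgo$ over $G_0$.

Let $Q=\langle\mathbf i,\mathbf j\rangle$ be the quaternion group of order 8, mapped onto $A$ by $\mathbf i\mapsto a$, $\mathbf j\mapsto b$. Put $\wt\Gamma=\ov\Gamma\times_AQ$. For $S\subset\Gamma$ let $\wt S$ be its preimage in $\wt\Gamma$. A function on $\wt S$ is called \emph{odd} if it changes sign under $-1\in Q$. Let $\sgn$ be the function on $A$ which equals $1$ at the identity and $-1$ elsewhere. We also view it as a function on $Q$ and on $\wt\Gamma$. It is not a character, and
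\begin{equation}\label{quat}
q^{-1}=\sgn(q)\,q\qquad(q\in Q).
\end{equation}

Let $\mathcal N_\epsilon(V)$ be the set of $y\in Sp(V)$ all of whose eigenvalues $\xi$ satisfy $|\xi-1|\leq\epsilon$. It is an open and closed invariant neighborhood of the unipotent elements. We always take $\epsilon>0$ so small that the binomial series defines a continuous $m$-th root $y\mapsto y^{1/m}$ from $\mathcal N_\epsilon(V)$ to $Sp(V)$. This map commutes with conjugation by $\Gamma(V)$.

\subsection{Centralizers of pro-odd elements}\label{cent}

Fix a pro-odd element $x\in\Gamma$. It lies in $G_0$, and $-1$ is not one of its eigenvalues. Let $x_s$ be its semisimple part and let $M$ be the centralizer of $x_s$ in $\Gamma$. The group $M$ is unimodular and contains the centralizer of $x$.

The algebra $F[x_s]$, with the involution $x_s\mapsto x_s^{-1}$, gives an orthogonal decomposition $W=W_0\oplus W_1\oplus\cdots\oplus W_t$. Here $W_0=\ker(x_s-1)$. For $k\geq1$, the image $E_k$ of $F[x_s]$ in $\End(W_k)$ is a quadratic \'etale algebra over a field $E_k^\sharp$, which is fixed by the involution $z\mapsto\bar z$. Accordingly
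$$M=M_0\times_AM',\qquad M_0=\Gamma(W_0),\qquad M'=M_1\times_A\cdots\times_AM_t,$$
where $M_k$ is the centralizer of $E_k$ in $\Gamma(W_k)$. For $y$ in $M$ or in $\wt M$ we write $y_0$ for its component in $M_0$. Define
$$\mathcal W=\{y\in M\cap G_0\mid x_s^{-1}y\in\mathcal N_\epsilon(W)\},\qquad
\Omega=\{y\in M\mid y\text{ is compact and }y_\odd\in\mathcal W\}.$$
Both sets are open in $M$ and $M$-invariant, and they contain $x$. The intersection of $\Omega$ with a compact subgroup is closed. We take $\epsilon$ so small that $1-\Ad(y)$ is invertible on $\operatorname{Lie}(G_0)/\operatorname{Lie}(M)$ for all $y\in\mathcal W$.

\begin{lem}\label{central}
The following hold:\\
1. For $k\geq1$, the center of $M_k$ contains a pro-2 element $z_k$ with non-trivial image in $A$.\\
2. The maps $\Gamma\times^M\mathcal W\to\Gamma$ and $\wt\Gamma\times^{\wt M}\wt\Omega\to\wt\Gamma$, given on the contracted products by $[g,y]\mapsto gyg^{-1}$, are local homeomorphisms.
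\end{lem}

\begin{proof}
1. If $E_k$ is a field, its norms have index 2 in $(E_k^\sharp)^*$. So some $c\in\{a,b,ab\}$ equals $z\bar z$ with $z\in E_k^*$. If $E_k=E_k^\sharp\times E_k^\sharp$, some $c\in\{a,b,ab\}$ has even valuation in $E_k^\sharp$, and we write $c=z\bar z$, where the two coordinates of $z$ have the same valuation. In both cases $z/\sqrt c$ is central in $M_k$. It is compact, because its square is $z/\bar z$. Let $z_k$ be its pro-2 part.

2. The differential at $[1,y]$ is bijective if $\Ad(y)$ fixes no non-zero vector of $\operatorname{Lie}(G_0)/\operatorname{Lie}(M)$. This holds on $\mathcal W$. It holds on $\Omega$ as well, since a vector fixed by $y$ is fixed by $y_\odd$.
\end{proof}

Assume now that $M$ maps onto $A$. For $y\in\wt\Omega$ choose $g\in Sp(W_0)$ with $gy_0g^{-1}=y_0^\dagger$, and put
$$\bt(y)=gyg^{-1}.$$

\begin{proposition}\label{partial}
The following hold:\\
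1. $\bt(y)$ does not depend on $g$, and $\bt$ is a continuous involution of $\wt\Omega$.\\
2. Every $Sp(W_0)$-invariant distribution on $\wt\Omega$ is invariant under $\bt$.\\
3. For $0\leq k\leq t$ let $L_k\subset M_k$ be a compact open subgroup mapping onto $A$, with $z_k\in L_k$ for $k\geq1$. Put $L=L_0\times_AL_1\times_A\cdots\times_AL_t$, and let $L^*$ be obtained by replacing $L_0$ with $L_0^\dagger$. If $\phi\in R(\wt L)$ is odd and supported in $\wt\Omega$, then $\sgn\cdot(\phi\circ\bt)\in R(\wt{L^*})$.
\end{proposition}

\begin{proof}
We first construct a continuous section of $\wt\Omega\to\Omega$ which commutes with conjugation by $Sp(W_0)$. It suffices to do so over each $c\in A$. Fix $u\in M'$ and $q\in Q$ over $c$. For $y=(y_0,y')\in\Omega$ over $c$ put
$$w=\bigl((y_0)_\odd\bigr)^{1/m}\bigl((y_0)_2\bigr)^{1/m},$$
where the second exponent is taken in $\Z_2$. Then $w^m=y_0$, the element $w$ lies over $c$, and it depends continuously and equivariantly on $y_0$. We have
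$$y=(w,u)^m\cdot(1,u^{-m}y').$$
Lift the first factor to $\ov\Gamma$ as the $m$-th power of any lift of $(w,u)$. The second factor lies in $Sp(W_0^\perp)$, and we lift it by a fixed continuous section of $\ov{Sp(W_0^\perp)}$. Take $q$ as the component in $Q$. Since $\ov{Sp(W_0^\perp)}$ commutes with $\ov{Sp(W_0)}$, the resulting section is equivariant.

So $\wt\Omega$ is equivariantly a finite disjoint union of products $\Omega_0\times\Omega'$, where $\Omega_0$ is an invariant open subset of $\Gamma(W_0)$ and $Sp(W_0)$ acts trivially on $\Omega'$. In these coordinates $\bt$ is $\dagger\times\mathrm{id}$. This proves 1, and 2 follows from (GK).

We prove 3. Put $\phi^*=\sgn\cdot(\phi\circ\bt)$, extended by zero outside $\wt\Omega$. It is a locally constant function on $\wt{L^*}$. Given $g\in\wt{L^*}$, there is $g^*\in\ov{Sp(W_0)}\,g$ with $g^*_0=(g_0^\dagger)^{-1}$, and $g^*\in\wt L$. The element $g^*\bt(y)g^{*-1}$ is an $Sp(W_0)$-conjugate of $gyg^{-1}$ whose component in $M_0$ is $(g_0y_0g_0^{-1})^\dagger$. By 1 it equals $\bt(gyg^{-1})$. Hence $\phi^*$ is a class function.

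We now use Lemma \ref{brauer}. Let $(y,P)$ be a test pair in $\wt{L^*}$. We may assume that $y\in\wt\Omega$, since otherwise $\phi^*$ vanishes on $yP$. Let $P_k$ be the image of $P$ in $M_k$. If $P$ maps onto $A$, enlarge $P_k$, for $k\geq1$, by adjoining $z_k$. Put $P'=P_1\times_A\cdots\times_AP_t$; if $t=0$, let $P'$ be the image of $P$ in $A$. Since $m$ is odd, every pro-2 subgroup of $\Gamma\times_AQ$ lifts uniquely to a pro-2 subgroup of $\wt\Gamma$. In this way we regard
$$S^*=(P_0\times_AQ)\times_AP'\quad\text{and}\quad S=(P_0^\dagger\times_AQ)\times_AP'$$
as subgroups of $\wt{L^*}$ and $\wt L$. We have $P\subset S^*$. The commutator of $y$ with an element of $S^*$ is central, and its order is both odd and a power of 2. So $S^*$ centralizes $y$.

Let $s=(s_0,q,s')\in S^*$, and let $g\in Sp(W_0)$ conjugate $y_0s_0$ to $(y_0s_0)^\dagger=y_0^\dagger s_0^\dagger$. Comparing pro-odd and pro-2 parts, we see that $g$ conjugates $y_0$ to $y_0^\dagger$ and $s_0$ to $s_0^\dagger$. Therefore $(\bt(y),S)$ is a test pair in $\wt L$, and
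$$\bt(ys)=\bt(y)\cdot(s_0^\dagger,q,s').$$
The function $\varphi(s)=\phi(\bt(y)s)$ is odd and lies in $R(S)$. By \eqref{quat},
$$\phi^*(ys)=\sgn(q)\,\varphi(s_0^\dagger,q,s')=\varphi(s_0^\dagger,q^{-1},s').$$
The map $(s_0,q)\mapsto(s_0^\dagger,q^{-1})$ is an anti-isomorphism over $A$. By Lemma \ref{transp}, the right hand side lies in $R(S^*)$. Its restriction to $P$ therefore lies in $R(P)$.
\end{proof}

\section{Relative representation theory}\label{rel}

In this section $m$ is arbitrary unless we say otherwise.

\subsection{The commutator $B_\pi$}

For $\pi\in\Irr(\mgo)$ and $a\in X_\pi$, the operator $I_a$ is determined up to a scalar by $I_a\pi(g)I_a^{-1}=\pi(\alpha_ag)$. Thus $B_\pi$ is an alternating bicharacter of $X_\pi$. It does not depend on $j$. We use the same notation for irreducible representations of a standard Levi subgroup, or of the normalizer of $\ov T$. For a Levi subgroup, $B$ is the product of the bicharacters attached to the blocks.

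By \eqref{inner} we have $F^{*2}\subset X_\pi$, and we may take $I_{c^2}=\pi(h(c))^{-1}$. Then \eqref{twist} gives
\begin{equation}\label{square}
B_\pi(a,c^2)=(a,c)^n\qquad(a\in X_\pi,\ c\in F^*).
\end{equation}
In particular $B_\pi(a,b)^2=(a,b)^n$ for $a,b\in X_\pi$, and only a sign remains to be determined.

Let $\sigma$ be a representation of a subgroup $S\subset\mgo$. A \emph{symmetry} of $\sigma$ over $c\in F^*$ is a pair $(\nu,D)$, where $\nu\in\mgo\,i(c)$ is an element of the untwisted cover which normalizes $S$, and $D$ is an invertible operator with $D\sigma(s)D^{-1}=\sigma(\nu s\nu^{-1})$. On functions with values in $\sigma$ put
\begin{equation}\label{sym}
\bigl(\mathbf I(\nu,D)f\bigr)(g)=D\,f\bigl(\nu^{-1}g\,i(c)\bigr).
\end{equation}
This operator is multiplicative in $(\nu,D)$, and it conjugates right translation by $g$ into right translation by $\alpha_c(g)$.

\subsection{Clifford theory}

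\begin{proposition}\label{cliff}
Let $\Pi\in\Irr(\mg)$, let $\tau\in\Irr(\mgp)$ occur in $\Pi$ and let $\pi\in\Irr(\mgo)$ occur in $\tau$. Put
$$\beta_\pi(a,b)=(a,b)^{2j}B_\pi(a,b)^{-1},\qquad Y_\pi=X_\pi\cap F^{*\ell}.$$
1. If $\ell$ is even then the stabilizer of $\tau$ in $\mg$ is $\mgp$.\\
2. If $\ell$ is odd then the stabilizer of $\tau$ is $\ov{\lambda^{-1}(X_\pi)}$, and $\tau|_{\mgo}$ is a sum of $[F^*:F^{*\ell}]^{1/2}$ copies of $\pi$. On $Y_\pi$ the bicharacter $\beta_\pi$ takes values in $\{\pm1\}$. It is trivial on $Y_\pi$ if and only if $\tau$ occurs in $\Pi$ with multiplicity one.
\end{proposition}

\begin{proof}
The group $\mgp$ has finite index in $\mg$. It is the product of $\mgo$ and the preimage of the center of $G$, and the latter group has a central subgroup of finite index. So $\Pi|_{\mgo}$ is semisimple of finite length. Its $\pi$-isotypic part has the form $\pi\otimes V$, and it is irreducible under $\ov{\lambda^{-1}(X_\pi)}$. For $a\in X_\pi$, the lift of $i(a)$ acts on it as $I_a\otimes\xi(a)$. The lifts of $i(a)$ and $i(b)$ have commutator $(a,b)^{2j}$. Hence $\xi$ is an irreducible projective representation of $X_\pi$ with commutator $\beta_\pi$. The decomposition of $\pi\otimes V$ under $\mgp$ is that of $V$ under $\xi(F^{*2})$.

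By \eqref{square} we have $\beta_\pi(a,c^2)=(a,c)^{-r}$. So the orthogonal complement of $F^{*2}$ in $X_\pi$ is $Y_\pi$.

Suppose that $\ell$ is even. Then $Y_\pi=F^{*\ell}\subset F^{*2}$ acts by scalars on every irreducible constituent of $\xi|_{F^{*2}}$. Conjugation by $\xi(a)$ multiplies the scalar at $c^\ell$ by $(a,c)^{-r\ell/2}$. As $r\ell/2$ is an odd multiple of $m/2$, this is the quadratic Hilbert symbol of $a$ and $c$. It is non-trivial in $c$ unless $a$ is a square. This proves 1.

Suppose that $\ell$ is odd. Then $X_\pi=F^{*2}Y_\pi$, and the images of the two factors under $\xi$ commute. Hence $V=V_1\otimes V_2$, where $V_1$ is irreducible under $F^{*2}$ and $V_2$ is irreducible under $Y_\pi$. Thus $\tau=\pi\otimes V_1$, its stabilizer is as stated, and its multiplicity is $\dim V_2$. The square of the dimension of an irreducible projective representation of an abelian group is the index of the radical of its commutator. So $(\dim V_1)^2=[F^{*2}:F^{*2}\cap F^{*\ell}]=[F^*:F^{*\ell}]$, and $\dim V_2=1$ if and only if $\beta_\pi$ is trivial on $Y_\pi$. Finally, $\beta_\pi(a,b)^2=\beta_\pi(a,b^2)=1$ on $Y_\pi$.
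\end{proof}

\subsection{Parabolic induction}\label{para}

Parabolic induction is normalized. We write $\rho\rtimes\pi'$ for induction from a Levi subgroup with blocks $\ov{GL_k(F)}$ and $\ov{Sp_{2n-2k}(F)}$, and $\rho^w$ for the conjugate of $\rho$ by the non-trivial element of the Weyl group of this Levi subgroup.

The geometric lemma, Casselman's criteria and the Langlands classification hold for covering groups; see \cite{BJ}, \cite{KS} and \cite[\S2]{Li}. We also use three facts on tempered representations, for which see \cite[\S\S2--3]{Li} and \cite{Luo}.

First, an irreducible tempered representation is a summand of $\Ind_{\ov P}^{\mgo}\sigma$ for a square integrable representation $\sigma$ of a Levi subgroup, and $\sigma$ is unique up to conjugation. Second, the standard intertwining operators $J_{P'|P}(\sigma)$ can be normalized by scalar functions, so that the normalized operators $R_{P'|P}(\sigma)$ are unitary, transitive and compatible with Weyl conjugation. Consequently, for a symmetry $(\nu,D)$ of $\sigma$ over $1$ with $D$ unitary, the operator
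$$R(\nu,D)=\mathbf I(\nu,D)\,R_{\nu^{-1}P\nu|P}(\sigma),$$
rescaled by a positive constant so as to be unitary, is multiplicative in $(\nu,D)$. It is a scalar when $\nu$ lies in the Levi subgroup. Third, by Harish-Chandra's commuting algebra theorem, the operators $R(\nu,D)$ span $\End_{\mgo}(\Ind_{\ov P}^{\mgo}\sigma)$.

\begin{lem}\label{langlands}
If $\pi$ is the Langlands quotient of a standard module $\Ind_{\ov P}^{\mgo}\sigma$, then $X_\pi=X_\sigma$ and $B_\pi=B_\sigma$.
\end{lem}

\begin{proof}
The representation $\pi^a$ is the Langlands quotient attached to $\sigma^a$, which gives the first assertion. For $a\in X_\sigma$, the operator $\mathbf I(i(a),I_a)$ preserves the unique maximal proper submodule. So it descends to $\pi$, which gives the second.
\end{proof}

\begin{proposition}\label{reduction}
Assume that $m$ is odd and fix $a,b\in F^{*m}$. Suppose that $B_{\pi'}(a,b)=1$ for every genuine irreducible representation $\pi'$ of $\ov{Sp_{2n'}(F)}$ with $n'<n$ and $a,b\in X_{\pi'}$. If $\pi\in\Irr(\mgo)$ is not supercuspidal and $a,b\in X_\pi$, then $B_\pi(a,b)=1$.
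\end{proposition}

\begin{proof}
By \eqref{twist}, $\alpha_a$ and $\alpha_b$ are trivial on $\ov{GL_n(F)}$. If $\pi$ is not tempered, the assertion therefore follows from Lemma \ref{langlands}.

Suppose that $\pi$ is square integrable. It embeds in some $\rho\rtimes\pi''$, where $\rho$ is a supercuspidal representation of $\ov{GL_k(F)}$. By Casselman's criterion $\rho$ has a positive central exponent, so $\rho^w\not\simeq\rho$. Call an irreducible representation $\delta\otimes\pi'$ of the Levi subgroup with first block $\ov{GL_{tk}(F)}$ \emph{pure} if the cuspidal support of $\delta$ consists of $t$ copies of $\rho$. Take the largest $t$ for which the corresponding Jacquet module $J$ of $\pi$ has a pure subquotient. The pure subquotients make up a canonical direct summand $J_\rho$ of $J$. So $\pi$ embeds in $\delta\rtimes\pi'$ for one of them.

By the maximality of $t$, no Jacquet module of $\pi'$ has a subquotient with first factor $\rho$. Since also $\rho^w\not\simeq\rho$, the geometric lemma shows that $\delta\otimes\pi'$ is the only pure subquotient of the Jacquet module of $\delta\rtimes\pi'$, and that it occurs once. Hence $J_\rho=\delta\otimes\pi'$. The operators $I_a$ and $I_b$ descend to $J$ and preserve $J_\rho$. Thus $a,b\in X_{\pi'}$ and $B_\pi(a,b)=B_{\pi'}(a,b)=1$.

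Suppose finally that $\pi$ is tempered but not square integrable. It is a summand of $\Ind_{\ov P}^{\mgo}\sigma$, where
$$\sigma=\delta_1^{\otimes t_1}\otimes\cdots\otimes\delta_s^{\otimes t_s}\otimes\pi'$$
is square integrable, $s\geq1$, and $\delta_k\not\simeq\delta_l,\delta_l^w$ for $k\neq l$. The uniqueness of $\sigma$ gives $a,b\in X_{\pi'}$. By hypothesis the unitary operators $I'_a,I'_b$ attached to $\pi'$ commute. We let them act on the last factor of $\sigma$. For $c\in\{a,b\}$ define an operator on $V=\Hom_{\mgo}(\pi,\Ind_{\ov P}^{\mgo}\sigma)$ by
$$E_c(v)=\mathbf I(i(c),I'_c)\circ v\circ I_c^{-1}.$$
The commutator of $E_a$ and $E_b$ is $B_\pi(a,b)^{-1}$. So we must show that they commute.

Let $V_k\subset W$ be the symplectic subspace on which the blocks of $\delta_k^{\otimes t_k}$ act. Let $\mathcal S_k$ be the group of symmetries $(\nu,D)$ of $\sigma$ with $\nu\in\ov{Sp(V_k)}$ and with $D$ a unitary operator acting only on $\delta_k^{\otimes t_k}$. The groups $\mathcal S_k$ commute with one another. The image of $\mathcal S_k$ in the Weyl group is $S_{t_k}$ or $(\Z/2)^{t_k}\rtimes S_{t_k}$, and the product of these images is the stabilizer of $\sigma$. By the commuting algebra theorem, $V$ is irreducible under $\prod\mathcal S_k$. So $V=\bigotimes U_k$, with $U_k$ irreducible under $\mathcal S_k$.

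Up to positive constants, $\mathbf I(i(c),I'_c)$ commutes with the standard intertwining operators for all unramified twists of $\sigma$, and hence with the normalized ones. So it conjugates $R(\nu,D)$, for $(\nu,D)\in\mathcal S_k$, into $R(\alpha_c\nu,D)$. Since $\alpha_c\nu$ and $\nu$ represent the same Weyl element,
$$E_c\,R(\nu,D)\,E_c^{-1}=\chi_{c,k}(\nu,D)\,R(\nu,D)$$
for a character $\chi_{c,k}$ of $\mathcal S_k$. This character is trivial when $\nu\in\ov{GL_n(F)}$. It is therefore a character of the image of $\mathcal S_k$ in the Weyl group, trivial on $S_{t_k}$. There is at most one non-trivial character $\varepsilon_k$ of this kind. If $\chi_{a,k}$ or $\chi_{b,k}$ equals $\varepsilon_k$, fix an isomorphism $D_k:U_k\to U_k\otimes\varepsilon_k$. By Schur's lemma, each of $E_a$ and $E_b$ is a scalar multiple of a tensor product whose $k$-th factor is $1$ or $D_k$. Any two such operators commute.
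\end{proof}

\section{Multiplicity one theorems}\label{mult}

In the first two subsections $m$ is odd, and we keep the notation of Section \ref{struct}.

\subsection{A congruence}

Let $\pi^+$ be an admissible representation of $\wt\Gamma$ on which $-1\in Q$ acts as $-1$, and let $\Theta$ be its distribution character. For a compact open subgroup $K\subset\Gamma$ and a locally constant class function $f$ on $\wt K$ put $\langle f\rangle_K=\Theta(f)/\vol(\wt K)$. If $f$ is the complex conjugate of the character of a representation $\kappa$, this is $\dim\Hom_{\wt K}(\kappa,\pi^+)$. Hence $\langle f\rangle_K\in\Lambda$ for $f\in R(\wt K)$.

\begin{proposition}\label{congruence}
If $f\in R(\wt K)$ then $\langle\sgn\cdot f\rangle_K\in\Lambda$.
\end{proposition}

\begin{proof}
The irreducible characters which are not odd contribute zero, so we may assume that $f$ is odd.

\emph{Step 1: descent.} Fix a pro-odd $x$, and let $M,\mathcal W,\Omega$ be as in Section \ref{cent}. By Lemma \ref{central}, summation along the fibers of $\wt\Gamma\times^{\wt M}\wt\Omega\to\wt\Gamma$ takes test functions to test functions. Composing it with $\Theta$, we get an invariant distribution on $\wt\Gamma\times^{\wt M}\wt\Omega$. Both groups are unimodular. So by Frobenius descent, \cite[\S1.5]{Be}, this distribution has the form
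\begin{equation}\label{frob}
\Phi\mapsto\int_{\wt\Gamma/\wt M}\Theta_M\bigl(\Phi[g,\cdot]\bigr)\,dg,
\end{equation}
where $\Theta_M$ is an $\wt M$-invariant distribution on $\wt\Omega$ and $dg$ is the quotient of the Haar measures.

Let $L\subset M$ be a compact open subgroup and let $\phi$ be a locally constant class function on $\wt L$ supported in $\wt\Omega$. Put $\langle\phi\rangle^M_L=\Theta_M(\phi)/\vol(\wt L)$. For a compact subgroup $K'\supset L$ which is open in $\Gamma$ or in $M$, define a function on $\wt{K'}$ by
$$\phi^{K'}(g)=\sum_{k\in K'/L}\phi(k^{-1}gk),$$
where $\phi$ is extended by zero. The set $\mathcal F_g$ of cosets with $k^{-1}gk\in\wt L\cap\wt\Omega$ is a fiber of a local homeomorphism defined on a compact space. So it is finite, and $\phi^{K'}$ is a locally constant class function. If $K'$ is open in $M$, the invariance of $\Theta_M$ gives $\langle\phi^{K'}\rangle^M_{K'}=\langle\phi\rangle^M_L$. If $K'$ is open in $\Gamma$, we first pass in this way to $K'\cap M$ and then apply \eqref{frob}. We obtain
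\begin{equation}\label{descent}
\langle\phi^{K'}\rangle_{K'}=\langle\phi\rangle^M_L .
\end{equation}

Suppose that $\phi\in R(\wt L)$, and let $(y,P)$ be a test pair in $\wt{K'}$. The group $P$ acts on $\mathcal F_y$, and for $s\in P$ the set $\mathcal F_{ys}$ is the set of fixed points of $s$ in $\mathcal F_y$. Therefore $s\mapsto\phi^{K'}(ys)$ is the sum, over representatives $k$ of the orbits, of the functions induced from $s\mapsto\phi(k^{-1}ysk)$ on the stabilizer of $k$ in $P$. By Lemma \ref{brauer}, $\phi^{K'}\in R(\wt{K'})$. Every $L$ lies in a compact open subgroup of $\Gamma$, so \eqref{descent} gives
\begin{equation}\label{integral}
\langle\phi\rangle^M_L\in\Lambda\qquad\text{for all }\phi\in R(\wt L)\text{ supported in }\wt\Omega .
\end{equation}

\emph{Step 2: the assertion on $M$.} We show that $\langle\sgn\cdot\phi\rangle^M_L\in\Lambda$ if $\phi$ is as in \eqref{integral} and is odd. If $L$ does not map onto $A$, then $\sgn$ is a character of $\wt L$ and \eqref{integral} applies. Otherwise let $L_k$ be the projection of $L$ to $M_k$, with $z_k$ adjoined for $k\geq1$. Inducing $\phi$, we may assume that $L$ is the fiber product of the $L_k$. The groups $\wt L$ and $\wt{L^*}$ have the same volume, since $\dagger$ preserves the Haar measure of $Sp(W_0)$. By part 2 of Proposition \ref{partial},
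$$\langle\sgn\cdot\phi\rangle^M_L=\langle\sgn\cdot(\phi\circ\bt)\rangle^M_{L^*}.$$
The right hand side lies in $\Lambda$, by part 3 of that proposition and \eqref{integral}.

\emph{Step 3: a partition of $K$.} Let $x\in K$ be pro-odd and put $L=K\cap M$. The centralizer of $x$ in $K$ lies in $L$. So the local homeomorphism $K\times^L(L\cap\mathcal W)\to K$ is injective on the compact set of points $[k,x]$, and hence on a neighborhood of this set. Thus $x$ has an $L$-invariant compact open neighborhood $\mathcal V\subset L\cap\mathcal W$ such that $K\times^L\mathcal V$ maps bijectively onto a compact open set $\mathcal U\subset K$.

The pro-odd elements of $K$ form a compact set, which is covered by finitely many of these $\mathcal U$. Remove from each of them the preceding ones, and shrink the sets $\mathcal V$ accordingly. Then $f=\sum f_{\mathcal U}$, where $f_{\mathcal U}(g)=f(g)$ if $g_\odd\in\wt{\mathcal U}$ and $f_{\mathcal U}(g)=0$ otherwise. Define $\phi_{\mathcal V}$ on $\wt L$ in the same way, using $\mathcal V$. It is odd, it is supported in $\wt\Omega$, and by Lemma \ref{brauer} it lies in $R(\wt L)$.

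An element of $K$ whose pro-odd part lies in $\mathcal V$ centralizes that part, so by the injectivity it lies in $L$. It follows that $f_{\mathcal U}=\phi_{\mathcal V}^K$ and $\sgn\cdot f_{\mathcal U}=(\sgn\cdot\phi_{\mathcal V})^K$. Now \eqref{descent} and Step 2 give $\langle\sgn\cdot f_{\mathcal U}\rangle_K\in\Lambda$.
\end{proof}

\subsection{Supercuspidal representations}

We need the resolution of Schneider and Stuhler \cite{SS} for $\mgo$, and we deduce it from the version of Meyer and Solleveld. For a facet $\mathfrak f$ of the building of $G_0$ let $U_{\mathfrak f}$ be the congruence subgroup of \cite{SS} of a fixed large level. These groups are permuted by $\Gamma$. The group $U_{\mathfrak f}$ is the product, in any order, of the groups $U_x$ attached to the vertices of $\mathfrak f$. If a vertex $z$ is adjacent to $x$ and lies in the hull of $x$ and $y$, then $U_z\subset U_xU_y$; see \cite[\S2]{MS}.

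Theorem 2.4 of \cite{MS} is the following. Let $e_x$ be idempotent operators on a vector space, indexed by the vertices. Assume that they commute for adjacent vertices, and that $e_xe_ze_y=e_xe_y$ for $x,y,z$ as above. Then the cellular chain complex of the building, whose coefficient space at $\mathfrak f$ is the image of $\prod_{x\in\mathfrak f}e_x$, is a resolution of the sum of the images of the $e_x$.

\begin{lem}\label{resolution}
Let $\pi^+$ be a representation of $\wt\Gamma$ which is irreducible on $\mgo$ and on which $-1\in Q$ acts as $-1$. It has a finite resolution by finite sums of representations $\ind_{\wt K}^{\wt\Gamma}\kappa$, where $K\subset\Gamma$ is a compact open subgroup and $\kappa$ is a finite dimensional representation on which $-1\in Q$ acts as $-1$.
\end{lem}

\begin{proof}
For $y\in\mathcal N_\epsilon(W)$ let $\mathbf s(y)\in\mgo$ be the $m$-th power of any lift of $y^{1/m}$. This section is $\Gamma$-equivariant. Near the identity it agrees with any splitting of the cover over a compact open subgroup. There are finitely many orbits of facets. So if the level is large, $\mathbf s$ is a homomorphism on every $U_{\mathfrak f}$, and the projections $e_x$ onto the $\mathbf s(U_x)$-fixed vectors of $\pi^+$ are non-zero. They commute for adjacent vertices.

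Let $x,y,z$ be as above, and write $u_z\in U_z$ as $u_xu_y$. Then all three elements lie in the group $U_xU_z$, on which $\mathbf s$ is multiplicative. Hence $\mathbf s(U_z)\subset\mathbf s(U_x)\mathbf s(U_y)$ and $e_xe_ze_y=e_xe_y$. By irreducibility the images of the $e_x$ span $\pi^+$, so the theorem just quoted gives a $\wt\Gamma$-equivariant resolution of $\pi^+$. Its terms have the required form, with $K$ the stabilizer of a facet $\mathfrak f$ and $\kappa$ the space of $\mathbf s(U_{\mathfrak f})$-fixed vectors twisted by the orientation character.
\end{proof}

\begin{proposition}\label{cusp}
Let $\pi\in\Irr(\mgo)$ be supercuspidal. Then $B_\pi(a,b)=1$ for all $a,b\in X_\pi\cap F^{*m}$.
\end{proposition}

\begin{proof}
By \eqref{square}, $B_\pi(a,b)$ equals $\pm1$ and depends only on the square classes of $a$ and $b$. Suppose that it equals $-1$. Then $a$ and $b$ are independent modulo squares, and $\wt\Gamma$ is defined. Normalize $I_a$ and $I_b$ so that $I_c^2=-\pi(h(c))^{-1}$. Since they anticommute, the formula
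$$\pi^+\bigl(g\,u_a^su_b^t,\ \pm\mathbf i^s\mathbf j^t\bigr)=\pm\pi(g)I_a^sI_b^t\qquad(g\in\mgo,\ s,t\in\Z)$$
defines an extension of $\pi$ to $\wt\Gamma$.

Let $C_\bullet\to\pi^+$ be the resolution of Lemma \ref{resolution}. The center of $\mgo$ is finite, so the supercuspidal representation $\pi$ is an injective smooth $\mgo$-module. Hence
\begin{equation}\label{euler}
\sum_d(-1)^d\dim\Hom_{\mgo}(C_d,\pi)=\dim\Hom_{\mgo}(\pi,\pi)=1 .
\end{equation}
The kernel of $\wt\Gamma\to A$ is $\mgo\times\{\pm1\}$, and the character of the regular representation $\C[A]$ is $2(1+\sgn)$. Let $\ind_{\wt K}^{\wt\Gamma}\kappa$ be one of the summands of $C_d$, and let $f$ be the complex conjugate of the character of $\kappa$. By Frobenius reciprocity,
$$\dim\Hom_{\mgo}\bigl(\ind_{\wt K}^{\wt\Gamma}\kappa,\pi\bigr)=\dim\Hom_{\wt K}\bigl(\kappa,\pi^+\otimes\C[A]\bigr)=2\langle f\rangle_K+2\langle\sgn\cdot f\rangle_K .$$
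By Proposition \ref{congruence} this integer lies in $2\Lambda$, so it is even. This contradicts \eqref{euler}.
\end{proof}

\subsection{Proofs of Theorems A and B}

Assume that $m$ is odd. By Propositions \ref{reduction} and \ref{cusp} and induction on $n$, starting from the trivial case $n=0$, the bicharacter $B_\pi$ is trivial on $X_\pi\cap F^{*m}$ for every $\pi\in\Irr(\mgo)$. So $B_\pi(a,b)^{m^2}=B_\pi(a^m,b^m)=1$ for all $a,b\in X_\pi$. Thus $B_\pi(a,b)$ is the unique square root of $(a,b)^n$ of odd order. This is Theorem B.

It follows that $\beta_\pi$ has odd order. Since it takes values in $\{\pm1\}$ on $Y_\pi$, it is trivial there. By Proposition \ref{cliff}, $\tau$ occurs in $\Pi$ with multiplicity one, so the $\tau$-isotypic part of $\Pi$ is an extension of $\tau$ to its stabilizer $\ov{\lambda^{-1}(X_\pi)}$. The other extensions are its twists by the characters of $X_\pi/F^{*2}$. Part 2 of Theorem A now follows from Clifford theory and the description of $\tau|_{\mgo}$ in Proposition \ref{cliff}. Part 1 follows in the same way from part 1 of that proposition. \qed

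\section{Counter examples}\label{counter}

Let $N$ be the normalizer of $T$ in $G_0$. We call $\sigma\in\Irr(\ov T)$ regular if its stabilizer in $N/T$ is trivial.

\begin{lem}\label{regular}
Let $\sigma\in\Irr(\ov T)$ be unitary and regular. The principal series representation $\pi$ induced from $\sigma$ and the representation $\Sigma=\Ind_{\ov T}^{\ov N}\sigma$ are irreducible. Moreover $X_\pi=X_\Sigma$ and $B_\pi=B_\Sigma$.
\end{lem}

\begin{proof}
Irreducibility follows from the commuting algebra theorem and from Clifford theory. Both $X_\pi$ and $X_\Sigma$ consist of those $c$ over which $\sigma$ has a symmetry $(\nu,D)$. On $\Sigma$ we may take $I_c=\mathbf I(\nu,D)$.

Let $P$ be the Borel subgroup. Since $\sigma$ is regular, the standard intertwining operators are holomorphic and non-zero at $\sigma$. So on $\pi$ we may take $I_c=\mathbf I(\nu,D)J_{\nu^{-1}P\nu|P}(\sigma)$. Since $\sigma$ is unitary, $J_{P|P'}(\sigma)$ is the adjoint of $J_{P'|P}(\sigma)$, and the standard operators are transitive up to positive scalars. By transport of structure they are compatible with \eqref{sym} up to positive scalars. Hence this choice of $I_c$ is multiplicative in $(\nu,D)$ up to positive scalars.

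The commutator of symmetries over $a$ and $b$ is a symmetry over 1. By regularity it has the form $(t,z\sigma(t))$ with $t\in\ov T$ and $z\in\C^*$. It acts on $\Sigma$ by $z$, and on $\pi$ by a positive multiple of $z$. By \eqref{square}, $B_\Sigma(a,b)$ and $B_\pi(a,b)$ are roots of unity, so they are equal.
\end{proof}

In the next two propositions $m=2^em'$, with $e\geq1$ and $m'$ odd. Fix $a,b\in F^{*m'}$ such that
\begin{equation}\label{pair}
(a,-1)=1\qquad\text{and}\qquad\zeta=(a,b)\text{ has order }2^e .
\end{equation}
Such elements exist. Indeed, the kernel of the quadratic character $(\cdot,-1)$ contains a non-square $a_0$. Choose $b_0$ with $(a_0,b_0)^{m/2}=-1$ and take $m'$-th powers. If $p\nmid m$ we take $a_0$ to be a unit and $b_0$ to be a uniformizer $\varpi$. Since $(a,a)=1$, the elements $a$ and $b$ are independent modulo squares.

\begin{proposition}\label{first}
If $n\geq 0$ is even, there is a tempered $\pi\in\Irr(\mgo)$ with $a,b\in X_\pi$ and $B_\pi(a,b)=\zeta^{n/2}$.
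\end{proposition}

\begin{proof}
The case $n=0$ is trivial, so let $n=2k>0$. The commutator on $\ov{GL_1(F)}$ is $(x,y)^2$. So a genuine irreducible representation $\chi$ of this group is determined by its central character, which is an arbitrary genuine character $\omega$ of $\ov{F^{*m/2}}$. By \eqref{twist}, passing from $\chi$ to $\chi^c$ multiplies $\omega(h_1(y^{m/2}))$ by $(y,c)^{m/2}$. Hence $F^*/F^{*2}$ acts freely on these representations. This action commutes with $\chi\mapsto\chi^w$.

For unitary $\omega$, the function $x\mapsto\omega(h_1(x^{-1}))\,\omega(h_1(x))^{-1}(x,a)^{-1}$ is a character of $F^{*m/2}$. By \eqref{pair} it is trivial at $-1$, so it is the square of a unitary character. Twisting $\omega$ by that character, we obtain a unitary $\chi_0$ with $\chi_0^a\simeq\chi_0^w$.

Let $T_k\subset N_k$ be the diagonal torus of $Sp_{2k}(F)$ and its normalizer. Let $\sigma_1\in\Irr(\ov{T_k})$ be the tensor product of $\lfloor k/2\rfloor$ pairs $\chi_l\otimes\chi_l^a$, together with $\chi_0$ if $k$ is odd. The representations $\chi_0,\chi_0^w,\chi_0^b,\chi_0^{bw}$ are distinct. So if the $\chi_l$ are unitary and in general position, $\sigma=\sigma_1\otimes\sigma_1^b$ is regular. Let $\pi$ and $\Sigma$ be as in Lemma \ref{regular}. Put $\Sigma_1=\Ind_{\ov{T_k}}^{\ov{N_k}}\sigma_1$. Since $\sigma_1^a$ is Weyl conjugate to $\sigma_1$, we have $a\in X_{\Sigma_1}$. The representation $\Sigma$ is induced from the representation $\Sigma_1\otimes\Sigma_1^b$ of $\ov{N_k\times N_k}$.

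Let $s\in\ov{GL_n(F)}$ lift the permutation matrix which exchanges the two factors. Let $I_a$ and $I_{b^2}$ be the operators attached to $\Sigma_1$. Conjugation by $s\,i(b)$ sends $(g,g')$ to $(\alpha_bg',\alpha_bg)$. Therefore
$$\bigl(i(a),I_a\otimes I_a\bigr)\quad\text{and}\quad\bigl(s\,i(b),D\bigr),\qquad D(v\otimes v')=v'\otimes I_{b^2}v,$$
are symmetries of $\Sigma_1\otimes\Sigma_1^b$. By \eqref{twist} and \eqref{pair}, $i(a)$ commutes with $s\,i(b)$. By \eqref{square}, the commutator of $I_a\otimes I_a$ and $D$ is $B_{\Sigma_1}(a,b^2)=\zeta^k$. Now \eqref{sym} gives $B_\Sigma(a,b)=\zeta^k$, and Lemma \ref{regular} completes the proof.
\end{proof}

\begin{proposition}\label{second}
Assume that $p\nmid m$ or $m=2$. If $n\geq2^e$ is even, there is $\pi\in\Irr(\mgo)$ with $a,b\in X_\pi$ and $B_\pi(a,b)=-\zeta^{n/2}$.
\end{proposition}

\begin{proof}
Put $k=2^e$. It suffices to find a unitary genuine supercuspidal representation $\rho$ of $\ov{GL_k(F)}$ with $a,b\in X_\rho$ and $B_\rho(a,b)=1$. Indeed, let $\pi'$ be given by Proposition \ref{first} in rank $n-k$. By Lemma \ref{langlands}, the Langlands quotient $\pi$ of $\rho|\det|\rtimes\pi'$ then has $B_\pi(a,b)=\zeta^{(n-k)/2}=-\zeta^{n/2}$.

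Suppose that $p\nmid m$. Let $\mathbb F_q$ be the residue field. Fix a splitting of the cover over $K=GL_k(\mathbb O_F)$. On the units, $(\cdot,b)$ is the inflation of a character $\eta$ of $\mathbb F_q^*$ of order $k$. Its composition $\eta'$ with the norm of $\mathbb F_{q^k}$ is trivial on $\mathbb F_q^*$. So $\eta'=\theta^{q-1}$ for a character $\theta$ of $\mathbb F_{q^k}^*$, and $\theta^{q^l}=\theta\eta'^{\,l}$. Thus $\theta$ is regular, and the corresponding cuspidal representation of $GL_k(\mathbb F_q)$ is invariant under twisting by $\eta\circ\det$. Let $\sigma$ be its genuine inflation to $\ov K$, and let $D$ be a unitary operator with $D\sigma(g)D^{-1}=\sigma(\alpha_bg)$.

Let $J=b^{\Z}K$. By \eqref{inner} we may extend $\sigma$ to $\ov J$ by $\sigma(h(b)^{-1})=D^2$. By \eqref{twist}, $\alpha_b$ fixes $h(b)$, because $(b,b)^k=1$. Also $\alpha_a$ is trivial on $\ov J$, because $a$ is a unit and $\zeta^k=1$. So $(i(a),1)$ and $(i(b),D)$ are commuting symmetries of $\sigma$.

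The Cartan decomposition and cuspidality show, as in the linear case, that only elements of $F^*K$ can intertwine $\sigma|_{\ov K}$; here one uses that splittings over pro-$p$ groups are unique. If $\varpi^l$ intertwines it, then $\sigma|_{\ov K}$ is invariant under twisting by $(\det,\varpi)^{2l}$. Comparing the actions of the scalars in $K$, we get $m\mid 2kl$, that is, $\varpi^l\in J$. By the usual criterion, $\rho=\ind_{\ov J}^{\ov{GL_k(F)}}\sigma$ is irreducible and supercuspidal; compare \cite{HW}. By \eqref{sym}, $B_\rho(a,b)=1$.

Suppose now that $m=2$. Then the group $\ov{GL_2(F)}$ has a genuine character, given by the Weil index of the determinant. So it is enough to find a supercuspidal representation of $GL_2(F)$ with self-twists $(\det,a)$ and $(\det,b)$ whose intertwiners commute. Let $E=F(\sqrt a)$. The character $(N_{E/F}(\cdot),b)$ of $E^*$ is non-trivial and is trivial on $F^*$. So it is the quotient of a unitary character $\theta$ by its Galois conjugate. The dihedral representation attached to $\theta$ has the required self-twists. The intertwiners can be normalized to fix the Whittaker functional, so they commute.
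\end{proof}

\begin{proof}[Proof of Theorem C]
By Proposition \ref{cliff}, part 1 holds if $X_\pi\neq F^{*2}$ for some $\pi$. If $m$ is odd, $X_\pi$ contains $F^{*m}$ for every $\pi$ as in Lemma \ref{regular}. If $m$ is even, then $r$ and $n$ are even because $\ell$ is odd, and Proposition \ref{first} provides such a $\pi$.

For part 2, note that $\ell$ divides $m'$, so that $a,b\in F^{*\ell}$. For the representations of Propositions \ref{first} and \ref{second} we have, respectively,
$$\beta_\pi(a,b)=\zeta^{-r/2}=(-1)^{r/2^e}\qquad\text{and}\qquad\beta_\pi(a,b)=-(-1)^{r/2^e}.$$
Take the first if $r/2^e$ is odd and the second if it is even. Then $\beta_\pi$ is not trivial on $Y_\pi$. By Proposition \ref{cliff}, every $\Pi\in\Irr(\mg)$ which contains $\pi$ restricts to $\mgp$ with multiplicity at least 2.
\end{proof}

\end{document}
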